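\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{IntroRep}{Theorem~\ref{thm:rep}}
\newtheorem*{IntroMain}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{\sc Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\mc}{\mathfrak{mc}}
\newcommand{\Li}{\mathfrak{L}}
\newcommand{\wL}{\widetilde{\mathfrak{L}}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\sLi}{s\mathcal{L}_\infty}
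\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\alg}{\mathsf{alg}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\title{Higher Lie theory via central extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Robert-Nicoud--Vallette: Getzler's functor is corepresented by the universal Maurer--Cartan algebra, and the unit of the resulting adjunction is the Bousfield--Kan $\QQ$-completion. The first one follows from a single fixed-point equation. The second one is deduced from the universal property of the left adjoint, applied to central extensions. We need no homotopy transfer theorem, no model structure on algebras and no minimal model. The argument covers all pointed connected simplicial sets, finite or not.
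\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsubsection*{\bf From Lie algebras to spaces}
A nilpotent Lie algebra integrates to a group, and a complete homotopy Lie algebra $\g$ integrates to a space. Getzler \cite{Getzler09} constructed a small model $\gamma_\bullet(\g)$ for this space: its simplices are the flat $\g$-valued polynomial forms which satisfy a gauge condition. Robert-Nicoud and Vallette \cite{RNV} later introduced a cosimplicial homotopy Lie algebra $\mc^\bullet$, the integration functor $\R=\Hom(\mc^\bullet,-)$, and its left adjoint $\Li$. Since $\R(\g)$ has the base point $0$, there is also a pointed adjunction $\wL\dashv\widetilde{\R}$.

\subsubsection*{\bf Present results}
The theory of \cite{RNV} starts by identifying the right adjoint and culminates in identifying the unit. We give complete proofs of both results.

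\begin{IntroRep}[{\cite[Section~2.5]{RNV}}]
For every complete $\sLi$-algebra $\g$, there is a natural isomorphism of simplicial sets $\R(\g)\cong\gamma_\bullet(\g)$.
\end{IntroRep}

\begin{IntroMain}
For every pointed connected simplicial set $X$, the unit
$X\to\widetilde{\R}\wL(X)$
is equivalent to the Bousfield--Kan $\QQ$-completion. In particular, it is a rationalization if $X$ is nilpotent.
\end{IntroMain}

The second theorem is proved in \cite[Section~7.4]{RNV} for finite $X$; see \cite[Theorem~7.23]{DSV} for its statement in finite type. The analogue for differential graded Lie algebras is due to Buijs--F\'elix--Murillo--Tanr\'e \cite{BFMT} for finite $X$, and to F\'elix--Fuentes--Murillo \cite{FFM} in general. Curved versions were given by Roca i Lucio \cite{Roca} and by Campos--Fuentes \cite{CF}. Our contribution is therefore the proof rather than the extra generality. The results of \cite{RNV} on horn fillers, homotopy groups and $\infty_\pi$-morphisms are neither used nor reproved.

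\subsubsection*{\bf On the method}
In \cite{RNV}, the first theorem combines homotopy transfer for $\Omega\mathrm{B}\mathrm{Com}$-algebras, its compatibility with tensor products, the theory of twisting morphisms, and a theorem of Bandiera. Here we only solve the Kuranishi equation and read its solution in a free algebra. This also constructs $\wL(X)$ directly, together with its universal property.

\medskip

The second theorem is obtained in \cite{RNV} by a chain of comparisons, through several model categories and bar-cobar adjunctions, with the theorem of Bousfield--Gugenheim on realizations of Sullivan models \cite[Theorem~12.2]{BG}. The proof closest to ours is the one of \cite{FFM}. We share with it the use of the Bousfield--Kan tower lemma for the nilpotent quotients of the model, and the passage to finitely generated subalgebras. To check the hypothesis of the tower lemma, \cite{FFM} uses the finite type case of the theorem, builds bigraded minimal models of the nilpotent quotients, and perturbs their differentials.

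\medskip

We replace all of this by one observation. A Chevalley--Eilenberg cocycle $c$ on a nilpotent quotient of $\wL(X)$ defines a central extension $\e$ of this quotient. If $c$ becomes exact on $X$, then $X$ lifts to $\gamma_\bullet(\e)$. By adjunction, $\wL(X)$ lifts to $\e$, and \emph{this lift is a primitive of $c$}. This is Proposition~\ref{prop:key}. It is modelled on the classical proof that $H^2$ of the profinite completion of a group injects into $H^2$ of the group \cite[Chapter~I, \S2.6]{Serre}. For homotopy Lie algebras, the argument works in every degree.

\medskip

The auxiliary lemmas are not new, but we prove them, so that the whole argument is on the page. Lemma~\ref{lem:kur} is the part of the formal Kuranishi theorem \cite{Getzler09,Bandiera,Getzler18} that we need. Section~\ref{sec:homotopy} consists of standard obstruction theory and of Sullivan's computation of the cohomology of a spatial realization \cite{Sullivan,BG}.

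\subsubsection*{\bf Structure of the paper}
Section~\ref{sec:rec} contains the definitions and the classical results that we quote. Section~\ref{sec:int} proves the first theorem. Section~\ref{sec:homotopy} studies Getzler's functor one central extension at a time. Section~\ref{sec:rat} proves the second theorem.

\subsubsection*{\bf Conventions}
The ground field $\KK$ has characteristic $0$, and it is $\QQ$ in Sections~\ref{subsec:BK}, \ref{sec:homotopy} and~\ref{sec:rat}. Degrees are homological, so a $k$-form has degree $-k$, and signs follow the Koszul rule. We write $M[n]$ for a vector space $M$ placed in degree $n$. The normalized chains of a simplicial set $Y$ are denoted by $C(Y)$, and $\widetilde C(Y)=C(Y)/C(*)$ if $Y$ is pointed. A simplicial set is \emph{reduced} if it has exactly one vertex.

\section{Recollections}\label{sec:rec}

We first fix the notation on the algebraic side and on the simplicial side.

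\subsection{Complete shifted homotopy Lie algebras}\label{subsec:alg}

\begin{definition}[Complete $\sLi$-algebra]
A \emph{complete $\sLi$-algebra}, or simply an \emph{algebra}, is a graded vector space with a complete filtration $\g=\F_1\g\supseteq\F_2\g\supseteq\cdots$ and graded symmetric operations $\ell_m$ of degree $-1$, for $m\geqslant1$, such that
\[
\ell_m(\F_{k_1}\g,\ldots,\F_{k_m}\g)\subseteq\F_{k_1+\cdots+k_m}\g
\]
and such that the induced coderivation $D$ of the symmetric coalgebra $S(\g)=\bigoplus_{m\geqslant0}S^m(\g)$ squares to zero. Morphisms are the filtered maps of degree $0$ which commute with all the $\ell_m$.
\end{definition}

We write $d=\ell_1$ and call the other operations \emph{brackets}. An algebra is \emph{nilpotent} if $\F_k\g=0$ for some $k$, and \emph{positive} if it is concentrated in degrees $\geqslant1$. We set $\g^{(s)}=\g/\F_{s+1}\g$ and $\gr_k\g=\F_k\g/\F_{k+1}\g$. For $\alpha$ of degree $0$, put
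\[
\kappa(\alpha)=\sum_{m\geqslant2}\tfrac{1}{m!}\ell_m(\alpha,\ldots,\alpha),\qquad
\kappa_\alpha(y)=\sum_{m\geqslant2}\tfrac{1}{(m-1)!}\ell_m(\alpha,\ldots,\alpha,y).
\]
The operator $\kappa_\alpha$ raises the filtration. The \emph{curvature} $\theta(\alpha)=d\alpha+\kappa(\alpha)$ satisfies the Bianchi identity
\begin{equation}\label{eq:bianchi}
d\theta(\alpha)+\kappa_\alpha(\theta(\alpha))=d^2\alpha,
\end{equation}
which is obtained by evaluating the structure relations of arity $\geqslant2$ on $\alpha$. The right-hand side is zero in an algebra; we keep it for use in Proposition~\ref{prop:model}.

\medskip

Let $\RT_m$ be the set of rooted trees with $m$ numbered leaves in which every vertex has at least two inputs. Vertices have degree $-1$. For a graded vector space $V$, let
\[
T(V)=\prod_{m\geqslant1}T_m(V),\qquad T_m(V)=\KK\RT_m\otimes_{\mathbb S_m}V^{\otimes m},
\]
filtered by the number of leaves, with brackets given by grafting. It is free: a map $V\to\g$ of degree $0$ extends uniquely to a filtered map $f\colon T(V)\to\g$ preserving the brackets. Likewise, a map $V\to T(V)$ of degree $-1$ extends uniquely to a filtered operator $d$ satisfying the structure relations of arity $\geqslant2$. Then $d^2$ is a derivation of the brackets, and $fd-df$ is a derivation along $f$. So each of them vanishes as soon as it vanishes on $V$.

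\subsection{Polynomial forms}
Let $\Omega_n$ be the commutative algebra of polynomial differential forms on the $n$-simplex, and let $\mathrm C_n=C(\Delta^n)^\vee$. Dupont's contraction (\cite{Dupont}, \cite[Section~3]{Getzler09}) consists of simplicial chain maps $i\colon\mathrm C_\bullet\to\Omega_\bullet$ and $p\colon\Omega_\bullet\to\mathrm C_\bullet$, and of a simplicial operator $h$ of degree $1$ on $\Omega_\bullet$, such that
\begin{equation}\label{eq:dupont}
pi=\id,\qquad ip-\id=dh+hd,\qquad h^2=0,\quad ph=0,\quad hi=0.
\end{equation}
For a complete chain complex $V$, put $V\hot\Omega_n=\lim_k\,(V/\F_kV)\otimes\Omega_n$. If no filtration is given, we use the ordinary tensor product. The \emph{$V$-valued forms} on a simplicial set $Y$ are
\[
\Omega(Y;V)=\Hom_{\sSet}(Y,V\hot\Omega_\bullet).
\]
Applied on each simplex, $i$, $p$ and $h$ give a natural contraction of $\Omega(Y;V)$ onto $\Hom(C(Y),V)$, which satisfies \eqref{eq:dupont} for the total differentials. The functor $\Omega(-)=\Omega(-;\KK)$ sends injections to surjections \cite[Section~1]{BG}.

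\begin{definition}[Getzler's functor]
For an algebra $\g$, extend the brackets $\Omega_n$-multilinearly to $\g\hot\Omega_n$ and set
\[
\gamma_n(\g)=\{\alpha\in(\g\hot\Omega_n)_0\mid\theta(\alpha)=0,\ h\alpha=0\}.
\]
This defines a simplicial set $\gamma(\g)$, pointed by $0$.
\end{definition}

Thus a map $Y\to\gamma(\g)$ is a form $\alpha\in\Omega(Y;\g)_0$ with $\theta(\alpha)=0$ and $h\alpha=0$. Clearly $\gamma(\g)=\lim_s\gamma(\g^{(s)})$, and $\gamma(\g)$ is reduced if $\g$ is positive.

\subsection{The universal Maurer--Cartan algebra}
Let $\tau\in\RT_m$. We write $\ell_\tau$ for the composite of brackets along $\tau$. We write $\mu_\tau\colon\mathrm C_n^{\otimes m}\to\mathrm C_n$ for the operation obtained by putting $i$ on the leaves, the product of $\Omega_n$ on the vertices, $h$ on the inner edges and $p$ on the root.

In \cite[Section~2.2]{RNV}, $\mc^n$ is defined as the complete cobar construction of the coalgebra dual to $(\mathrm C_n,\{\mu_\tau\})$. Its differential on generators is thus the simplicial boundary minus the transposes of the $\mu_\tau$. Written out, the definition reads as follows.\footnote{The coordinate formula displayed in the first version of \cite{RNV} has the structure constants of $\mu_\tau$ in the denominator. We follow the definition by linear duality, which puts them in the numerator.}

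\begin{definition}[Universal Maurer--Cartan algebra]
Let $\mc^n=T(C(\Delta^n))$, and let $a\in\mc^n\otimes\mathrm C_n$ be the inclusion of the generators. The differential of $\mc^n$ is determined by
\begin{equation}\label{eq:mc}
da+\sum_{m\geqslant2}\frac1{m!}\sum_{\tau\in\RT_m}(\ell_\tau\otimes\mu_\tau)(a,\ldots,a)=0,
\end{equation}
and the cosimplicial structure is induced by that of $C(\Delta^\bullet)$. The \emph{integration functor} is $\R(\g)=\Hom_{\alg}(\mc^\bullet,\g)$. When pointed by the zero morphism, it is denoted by $\widetilde\R(\g)$.
\end{definition}

\subsection{Rational completion}\label{subsec:BK}
Let $\QQ_\infty X=\lim_s\QQ_sX$ be the completion of Bousfield--Kan. It preserves weak equivalences, and $X\to\QQ_\infty X$ is a rationalization if $X$ is nilpotent \cite[I.5.5 and V.3]{BK}. A map $X\to Z$ is \emph{equivalent to the $\QQ$-completion} if $Z$ and $\QQ_\infty X$ are joined by a zig-zag of weak equivalences under $X$.

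A connected space is \emph{$\QQ$-nilpotent} if it is nilpotent and its homotopy groups are uniquely divisible. This property passes from the base to the total space of a principal fibration whose group is a connected simplicial $\QQ$-vector space \cite[III.5]{BK}.

\begin{theorem}[{Tower lemma, \cite[III.6]{BK}}]\label{thm:tower}
Let $X$ be a reduced simplicial set with a map to a tower of fibrations $\{Y_s\}$ of reduced $\QQ$-nilpotent Kan complexes. Suppose that
\[
\colim_s H^*(Y_s;M)\longrightarrow H^*(X;M)
\]
is bijective for every $\QQ$-vector space $M$. Then the natural maps
$\QQ_\infty X\to\holim_s\QQ_sY_s\leftarrow\lim_sY_s$
are weak equivalences. In particular, $X\to\lim_sY_s$ is equivalent to the $\QQ$-completion.
\end{theorem}

Finally, we use Serre's computation: for $n\geqslant1$, the graded commutative algebra $H^*(K(\QQ,n);\QQ)$ is free on the fundamental class, see \cite[Section~15]{FHT}.

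\section{Integration theory}\label{sec:int}

In this section, we describe the maps into $\gamma(\g)$ by one equation on cochains. We then use the same equation as the definition of a differential.

\subsection{Solving the gauge condition}
Let $x\in\Hom(C(Y),\g)$ have degree $0$. If $\alpha\equiv\alpha'$ modulo $\F_k$, then $\kappa(\alpha)\equiv\kappa(\alpha')$ modulo $\F_{k+1}$. By completeness, the \emph{Kuranishi equation}
\begin{equation}\label{eq:kur}
\alpha=ix+h\kappa(\alpha)
\end{equation}
has a unique solution $\alpha_x\in\Omega(Y;\g)_0$. It is natural in $Y$ and in $\g$, and it does not involve the differential of $\g$.

\begin{lemma}\label{lem:kur}
The assignment $x\mapsto\alpha_x$ is a bijection
\[
\{x\in\Hom(C(Y),\g)_0\mid dx+p\kappa(\alpha_x)=0\}\cong\Hom_{\sSet}(Y,\gamma(\g)),
\]
with inverse $p$.
\end{lemma}

\begin{proof}
Suppose that $\theta(\alpha)=0$ and $h\alpha=0$, and put $x=p\alpha$. By \eqref{eq:dupont}, we have $\alpha=ix-hd\alpha=ix+h\kappa(\alpha)$. So $\alpha=\alpha_x$, and $dx+p\kappa(\alpha_x)=p\theta(\alpha)=0$.

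Conversely, let $x$ belong to the left-hand side, and put $\alpha=\alpha_x$ and $\theta=\theta(\alpha)$. Applying $h$ and $p$ to \eqref{eq:kur} gives $h\alpha=0$ and $p\alpha=x$. Hence $p\theta=0$. Moreover $hd\alpha=ix-\alpha=-h\kappa(\alpha)$, that is, $h\theta=0$. Now \eqref{eq:dupont} and \eqref{eq:bianchi} give
\begin{equation}\label{eq:flat}
\theta=-hd\theta=h\kappa_\alpha(\theta).
\end{equation}
Since $h\kappa_\alpha$ raises the filtration, $\theta=0$.
\end{proof}

For a chain complex $V$, viewed as an algebra with $\F_2V=0$, the lemma says that $\gamma_n(V)$ is the space of chain maps $C(\Delta^n)\to V$. So $\gamma(V)$ is the Dold--Kan simplicial vector space of $V$. In particular, $\pi_n\gamma(V)=H_n(V)$ for $n\geqslant0$, and $\gamma(M[n])=K(M,n)$.

\subsection{The algebra of a simplicial set}

\begin{definition}[Algebra of a simplicial set]
Let $\Li(Y)=T(C(Y))$, let $a\colon C(Y)\to\Li(Y)$ be the inclusion of the generators, and put $\eta=\alpha_a$. We define $d$ on the generators by
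\begin{equation}\label{eq:def}
da+p\kappa(\eta)=0.
\end{equation}
For a pointed simplicial set $X$, we define $\wL(X)=T(\widetilde C(X))$ in the same way, using cochains and forms which vanish at the base point.
\end{definition}

\begin{proposition}\label{prop:model}
The space $\Li(Y)$ is an algebra, $\eta$ is a map $Y\to\gamma(\Li(Y))$, and $f\mapsto\gamma(f)\eta$ is a bijection
\[
\Hom_{\alg}(\Li(Y),\g)\cong\Hom_{\sSet}(Y,\gamma(\g)).
\]
In the same way, $\Hom_{\alg}(\wL(X),\g)\cong\Hom_{\sSet_*}(X,\gamma(\g))$.
\end{proposition}

\begin{proof}
Repeat the second half of the previous proof with $x=a$. The relation $d^2=0$ was used only in \eqref{eq:flat}, to discard the term $hd^2\alpha$. But $d^2$ acts on the coefficients of forms only, so it commutes with $h$ and $p$, and $hd^2\eta=d^2h\eta=0$. Thus $\theta(\eta)=0$ still holds. Then $d^2\eta=0$ by \eqref{eq:bianchi}, and $d^2a=pd^2\eta=0$. So $d^2$ vanishes on the generators, hence everywhere.

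A filtered map $f\colon\Li(Y)\to\g$ preserving the brackets is the same as a cochain $x=fa$ of degree $0$, and it satisfies $f\eta=\alpha_x$. It commutes with the differentials if and only if $f(da)=dx$. By \eqref{eq:def}, this means $dx+p\kappa(\alpha_x)=0$, and we conclude by Lemma~\ref{lem:kur}. The pointed case is identical, since $\alpha_x$ vanishes at the base point exactly when $x$ does.
\end{proof}

The proof also shows that the morphism $\Li(q)$ induced by a simplicial map $q$ is $C(q)$ on the generators, and similarly for $\wL$.

\begin{theorem}\label{thm:rep}
For every complete $\sLi$-algebra $\g$, there is a natural isomorphism of simplicial sets $\R(\g)\cong\gamma(\g)$.
\end{theorem}

\begin{proof}
Take $Y=\Delta^n$ and substitute $\eta=ia+h\kappa(\eta)$ repeatedly into $p\kappa(\eta)$. The terms with $m$ copies of $a$ add up to $\frac1{m!}$ times a sum over $\tau\in\RT_m$, where $\tau$ carries $ia$ on its leaves, brackets on its vertices, $h$ on its inner edges and $p$ on its root. The term of $\tau$ is $(\ell_\tau\otimes\mu_\tau)(a,\ldots,a)$. So \eqref{eq:def} is \eqref{eq:mc}, that is, $\Li(\Delta^\bullet)=\mc^\bullet$. Now apply Proposition~\ref{prop:model}.
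\end{proof}

By uniqueness of adjoints, $\Li$ and $\wL$ are the functors of \cite{RNV}, and $\eta$ is the unit.

\section{Homotopy theory of nilpotent algebras}\label{sec:homotopy}

A nilpotent algebra is an iterated central extension. In this section, we follow this decomposition through the functor $\gamma$.

\subsection{Central extensions}
Let $\e$ be a nilpotent algebra. A subcomplex $V\subseteq\e$ is \emph{central} if every bracket with an argument in $V$ vanishes. We then call $\e\to\g=\e/V$ a \emph{central extension}, and we choose a graded linear section $\sigma\colon\g\to\e$.

\begin{lemma}\label{lem:central}\leavevmode
\begin{enumerate}
\item For every map $\alpha\colon Y\to\gamma(\g)$, the form $\theta(\sigma\alpha)$ is a cycle of $\Omega(Y;V)$. If it is a boundary, then $\alpha$ lifts to $\gamma(\e)$.
\item If $H_{-1}(V)=0$, then $\gamma(\e)\to\gamma(\g)$ is a principal fibration with group $\gamma(V)$.
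\end{enumerate}
\end{lemma}

\begin{proof}
The form $\theta(\sigma\alpha)$ takes values in $V$ because $\theta(\alpha)=0$, and it is closed by \eqref{eq:bianchi}. For every $\beta\in\Omega(Y;V)_0$, we have
\begin{equation}\label{eq:shift}
\theta(\sigma\alpha+\beta)=\theta(\sigma\alpha)+d\beta,\qquad h(\sigma\alpha+\beta)=h\beta.
\end{equation}
Suppose that $\theta(\sigma\alpha)=-d\beta$. After replacing $\beta$ by $\beta+dh\beta=ip\beta-hd\beta$, we may assume that $h\beta=0$. Then $\sigma\alpha+\beta$ is a lift. This proves (1).

Since $H_{-1}(\Omega(\Delta^n;V))=H_{-1}(V)$, every simplex lifts under the hypothesis of (2). By \eqref{eq:shift}, its lifts form one free orbit under translation by $\gamma_n(V)$.
\end{proof}

\begin{corollary}\label{cor:inv}
Let $f\colon\g\to\h$ be a morphism of algebras, with $\h$ positive. If every $\gr_kf$ is a surjective quasi-isomorphism, then $\gamma(f)$ is a weak equivalence.
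\end{corollary}

\begin{proof}
Fix $s$, and let $K_k$ be the kernel of the surjection $\F_k\g^{(s)}\to\F_k\h^{(s)}$. The map $\g^{(s)}\to\h^{(s)}$ is the composite of the central extensions $\g^{(s)}/K_{k+1}\to\g^{(s)}/K_k$, for $1\leqslant k\leqslant s$. Their kernels $\ker\gr_kf$ are acyclic. So $\gamma(\g^{(s)})\to\gamma(\h^{(s)})$ is a weak equivalence by Lemma~\ref{lem:central}(2). As $s$ varies, both sides are towers of fibrations by the same lemma, since $H_{-1}(\gr_s\g)=H_{-1}(\gr_s\h)=0$. Hence the map between their limits is a weak equivalence.
\end{proof}

\subsection{Cohomology of Getzler's space}
We write $\Lambda(w)$ for the free graded commutative algebra on one generator $w$.

\begin{lemma}[Hirsch lemma]\label{lem:hirsch}
Let $\pi\colon E\to B$ be a Kan fibration with fibers $K(\QQ,n)$, where $n\geqslant1$. Let $\omega$ be a closed $(n+1)$-form on $B$. Let $\beta$ be an $n$-form on $E$ such that $d\beta=\pi^*\omega$ and such that $\beta$ generates $H^n$ of each fiber. Then
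\[
\big(\Omega(B)\otimes\Lambda(w),\ dw=\omega\big)\longrightarrow\Omega(E),\qquad w\longmapsto\beta,
\]
is a quasi-isomorphism.
\end{lemma}

\begin{proof}
By pullback, both sides are functors of a simplicial set over $B$. For a point, the claim is Serre's computation. For a simplex, it follows by restriction to a vertex. Since $\Lambda(w)$ has finite type, both functors send disjoint unions to products, cell attachments to pullbacks along surjections, and unions of skeleta to limits of towers of surjections. The Mayer--Vietoris sequence now gives the claim in finite dimension, by induction on the dimension. The Milnor sequence gives it in general.
\end{proof}

Let $\g$ be a positive nilpotent algebra and let $\alpha\colon Y\to\gamma(\g)$ be a map. Since $\alpha$ has no $0$-form component, the sum
\[
e^\alpha=\sum_{m\geqslant0}\frac{\alpha^m}{m!}\in\Omega(Y;S(\g))_0
\]
is finite on each simplex. Its total differential is $\theta(\alpha)e^\alpha=0$. So $c\mapsto c(e^\alpha)$ is a chain map $\Hom(S(\g),M)\to\Omega(Y;M)$, for every vector space $M$. Let $u$ be the form given by the identity of $\gamma(\g)$. The pullback of $c(e^u)$ along $\alpha$ is then $c(e^\alpha)$.

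\begin{proposition}\label{prop:vanest}
For every positive nilpotent algebra $\g$ and every vector space $M$, the natural map
\[
\varphi\colon\Hom(S(\g),M)\longrightarrow\Omega(\gamma(\g);M),\qquad c\longmapsto c(e^u),
\]
is a quasi-isomorphism.
\end{proposition}

\begin{proof}
The map $p\varphi$ is obtained by applying $\Hom(-,M)$ to the chain map $p(e^u)\colon C(\gamma(\g))\to S(\g)$. So it suffices to show that the latter is a quasi-isomorphism. Its source and target commute with directed unions of subalgebras, and a finitely generated nilpotent algebra is finite dimensional. We may therefore assume that $\dim\g<\infty$, and then that $M=\QQ$. In this case, $A(\g)=S(\g)^\vee$ is the free graded commutative algebra on $\g^\vee$, and $\varphi$ is the morphism of algebras which sends $\xi\in\g^\vee$ to $\xi(u)$.

\medskip

We argue by induction on $\dim\g$, the case $\g=0$ being trivial. In the last nonzero step of the filtration, choose an element $v\neq0$ of lowest degree $n$. Then $dv=0$ and $\QQ v$ is central. Put $\h=\g/\QQ v$, and choose a homogeneous $w\in\g^\vee$ with $w(v)=1$. We have $A(\g)=A(\h)\otimes\Lambda(w)$ and $dw\in A(\h)$. Thus $\varphi$ factors as
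\[
A(\h)\otimes\Lambda(w)\longrightarrow\Omega(\gamma(\h))\otimes\Lambda(w)\longrightarrow\Omega(\gamma(\g)).
\]
The first map is a quasi-isomorphism by the induction hypothesis, as one sees by filtering by the powers of $w$. By Lemma~\ref{lem:central}(2), $\gamma(\g)\to\gamma(\h)$ is a fibration with fiber $\gamma(\QQ v)=K(\QQ,n)$, on which $w(u)$ represents the fundamental class. So the second map is a quasi-isomorphism by Lemma~\ref{lem:hirsch}.
\end{proof}

\section{Rational models}\label{sec:rat}

We now check the hypothesis of the tower lemma by means of the universal property of $\wL(X)$, and we deduce the main theorem.

\subsection{The tower of nilpotent quotients}
Let $X$ be reduced and put $L=\wL(X)$. The generators of $L$ have degree $\geqslant1$, and a tree with $m$ leaves has at most $m-1$ vertices. Hence $L$ is positive. Put $Y_s=\gamma(L^{(s)})$, and let $\eta_s\colon X\to Y_s$ be the map adjoint to the projection $L\to L^{(s)}$.

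\begin{proposition}\label{prop:key}
Let $M$ be a vector space and let $n,s\geqslant1$.
\begin{enumerate}
\item The map $H^n(Y_1;M)\to H^n(X;M)$ is surjective.
\item A class of $H^n(Y_s;M)$ which vanishes on $X$ vanishes on $Y_{ns}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A class on $X$ is represented by a pointed map $X\to K(M,n)=\gamma(M[n])$. The adjoint morphism $L\to M[n]$ kills $\F_2L$. So the map factors through $\eta_1$.

\medskip

(2) By Proposition~\ref{prop:vanest}, the class is represented by $c(e^u)$, for a linear map $c\colon S(L^{(s)})_n\to M$ such that $cD=0$. View $c$ as a map of degree $-1$ with values in $V=M[n-1]$. On $\e=L^{(s)}\oplus V$, define
\[
\ell_m\big((y_1,v_1),\ldots,(y_m,v_m)\big)=\big(\ell_m(y_1,\ldots,y_m),\,c(y_1\cdots y_m)\big),\qquad m\geqslant1.
\]
The structure relations hold because $D^2=0$ and $cD=0$. Set $\F_k\e=\F_kL^{(s)}\oplus V$ for $k\leqslant ns$, and $\F_{ns+1}\e=0$. The operations respect this filtration. Indeed, if $y_j\in\F_{k_j}L^{(s)}$ and $c(y_1\cdots y_m)\neq0$, then every $k_j\leqslant s$, and $m\leqslant n$ by positivity, so that $k_1+\cdots+k_m\leqslant ns$. Thus $\e\to L^{(s)}$ is a central extension.

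\medskip

For the section $\sigma(y)=(y,0)$, we have $\theta(\sigma\eta_s)=c(e^{\eta_s})$, and this form is exact by hypothesis. By Lemma~\ref{lem:central}(1), $\eta_s$ lifts to a map $X\to\gamma(\e)$. We may assume that the lift is pointed, after subtracting a constant in $V_0$ when $n=1$. By Proposition~\ref{prop:model}, the projection $L\to L^{(s)}$ then lifts to a morphism $L\to\e$. This morphism kills $\F_{ns+1}L$, so it induces a morphism
\[
(q,b)\colon L^{(ns)}\longrightarrow L^{(s)}\oplus V,
\]
where $q$ is the projection. Its compatibility with the operations reads
\[
c(qy_1\cdots qy_m)=b\,\ell_m(y_1,\ldots,y_m)\qquad\text{for all }m\geqslant1.
\]
In other words, $q^*c=bD$, where $b$ is extended by zero on $S^m(L^{(ns)})$ for $m\neq1$. So $q^*c$ is a coboundary, and the class vanishes on $Y_{ns}$ by naturality of $\varphi$.
\end{proof}

\subsection{The unit is the completion}

\begin{theorem}\label{thm:main}
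For every pointed connected simplicial set $X$, the unit
\[
X\longrightarrow\widetilde{\R}\wL(X)
\]
is equivalent to the Bousfield--Kan $\QQ$-completion. In particular, it is a rationalization if $X$ is nilpotent.
\end{theorem}

\begin{proof}
By Section~\ref{sec:int}, the unit is the map $\eta\colon X\to\gamma(\wL(X))$.

Suppose first that $X$ is reduced. Then $\gamma(L)=\lim_sY_s$ and $Y_0=*$. By Lemma~\ref{lem:central}(2), each $Y_s\to Y_{s-1}$ is a principal fibration with connected group $\gamma(\gr_sL)$. So $\{Y_s\}$ is a tower of fibrations of reduced $\QQ$-nilpotent Kan complexes. By Proposition~\ref{prop:key}, the map $\colim_sH^*(Y_s;M)\to H^*(X;M)$ is bijective for every $M$. We conclude by Theorem~\ref{thm:tower}.

\medskip

In general, collapse a maximal tree to obtain a weak equivalence $q\colon X\to X'$ with $X'$ reduced. The map $\widetilde C(q)$ is a surjective quasi-isomorphism. By \eqref{eq:def}, the differential of a generator is its simplicial boundary modulo $\F_2$. Hence
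\[
\gr_m\wL(X)=\KK\RT_m\otimes_{\mathbb S_m}\widetilde C(X)^{\otimes m}
\]
as a chain complex, where the differential of $\KK\RT_m$ splits the vertices. Over $\QQ$, tensor products and coinvariants of finite groups are exact. So every $\gr_m\wL(q)$ is a surjective quasi-isomorphism, and $\gamma(\wL(q))$ is a weak equivalence by Corollary~\ref{cor:inv}. Since $\QQ_\infty(q)$ is also a weak equivalence, the result for $X$ follows from the result for $X'$.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:key} cannot be carried out within differential graded Lie algebras, because $\e$ has higher brackets in general. The strict statement nevertheless follows. For $X$ reduced, the strict Lie model is the quotient of $\wL(X)$ induced by the morphism of operads $\sLi\to s\mathrm{Lie}$, see \cite[Section~2.4]{RNV}. This morphism is a surjective quasi-isomorphism \cite{GK}. So Corollary~\ref{cor:inv} applies to the quotient map, and one recovers the theorem of \cite{FFM}.
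\end{remark}

\end{document}
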